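# Entanglement Growth and Optimal ML-MCTDH Basis Size in Long-Range Ising Dynamics

Claude

*Autonomous unpublished manuscript*

**Abstract.** The cost of simulating spin dynamics with the multilayer multiconfiguration time-dependent Hartree (ML-MCTDH) method is set by the number of single-particle functions (SPFs). We determine how this number scales for Ising models with couplings that decay as $r^{-\alpha}$. In the clean chain with $\alpha>1$, we prove that the entanglement entropy after a quench is asymptotically $\ln^3t/[6\pi^2|\alpha-1|]$. The same law holds for $0<\alpha<1$ with Kac normalization. The optimal number of SPFs is quasi-polynomial in time, and no tree makes it polynomial. Random couplings change the growth to $t^{2/(2\alpha-1)}$ for $\alpha>1$. For $\alpha\le1/2$ they force exponentially many SPFs, even on trees adapted to the disorder. We also construct the clean propagator explicitly in any dimension. For chains, this gives quasi-polynomial classical sampling up to polynomially long times, for every $\alpha\ge0$.

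## I. Introduction

Spin models with power-law couplings describe trapped ions, Rydberg atoms and polar molecules. How long a tensor network can follow their dynamics depends on how fast entanglement builds up. The Ising limit is the usual benchmark, since its few-body observables are known in closed form. Its half-system entanglement has no such formula.

Dubey et al. [1] applied ML-MCTDH [2] to these models and reproduced one- and two-point observables with few SPFs. In chains of 32 spins without disorder, they observed linear entanglement growth at $\alpha=3$ and oscillations at $\alpha=6$. With random couplings they observed logarithmic growth at $\alpha=3$. At $\alpha=6$ they suggested that a limited basis suffices for all times. They left the scaling of the SPF number and the choice of the tree open, in particular for all-to-all disorder.

Earlier analytical work does not settle these questions. Dür et al. [3] proved that the entropy at fixed time saturates with block size for $\alpha>1$. Dephasing arguments and numerics for localized chains suggest algebraic growth, usually quoted as $t^{1/\alpha}$ [4,5]. The dephasing model with exponentially decaying couplings was analyzed in Ref. [6]. Logarithmic growth has been found in transverse-field chains with $\alpha\lesssim1$ [7,8]. Rigorous bounds for general chains [9,10] require $\alpha>2$, and the best of them gives bond dimension $e^{O(t)}\mathrm{poly}(L/\epsilon)$ for $L$ spins and error $\epsilon$. Near-optimal bounds are known for short-range interactions [11], and local observables of all-to-all models can be computed at constant times [12]. Low-rank coupling matrices have been used to compress the Hamiltonian [13].

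Here we prove matching upper and lower bounds for the time-evolved Ising state. The long-time behavior is the reverse of what short simulations suggest: growth is polylogarithmic without disorder and algebraic with it. Neither case follows $t^{1/\alpha}$.

Section II defines the ansatz and the models, Sec. III states and discusses the results, and Sec. IV lists what remains open. The proofs are in Appendices A–F. No numerical input is used.

## II. Computational approach and spin models

### A. The ML-MCTDH ansatz

A tree $\mathcal T$ has the spins as its leaves, and each internal node has between 2 and $b$ children. We identify a node with the set $A$ of spins below it, and write $B$ for the complement. A wavefunction can be written with $m$ SPFs per node exactly when its Schmidt rank across every such cut $A|B$ is at most $m$.

For $0<\epsilon\le1/2$, let $m_{\mathcal T}$ be the smallest $m$ for which such a wavefunction lies within norm distance $\epsilon$ of the exact state. Lower bounds on $m_{\mathcal T}$ therefore apply to every propagation scheme.

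In a *tree of boxes*, every node is a rectangular box, which in a chain means an interval. One example is the *comb*, whose internal nodes are $\{1,\dots,j\}$ and which gives a matrix product state. Others are the *symmetric trees* used in Ref. [1], which split each interval into equal parts.

### B. Spin models

We place $L=\ell^D\ge4$ spins on $\{1,\dots,\ell\}^D$, with $\ell$ even, and evolve $|{\to\cdots\to}\rangle$ under

$$
H=-\sum_{i<j}J_{ij}\sigma_i^z\sigma_j^z,\qquad J_{ij}=\frac{J+W\eta_{ij}}{r_{ij}^{\alpha}}. \tag{1}
$$

The $\eta_{ij}$ are independent and uniform on $[-1,1]$. The clean and disordered models of Ref. [1] are $W=0$ and $J=0$, respectively.

Unless another cut is specified, $S_{\rm vN}$ and $S_2=-\ln\mathrm{Tr}\rho_A^2\le S_{\rm vN}$ refer to the planar cut through the middle of the lattice. We write $x_+=\max(x,0)$ and $\ln_+x=(\ln x)_+$. Positive constants $c,C$, and those implied by $O(\cdot)$, depend only on $\alpha,D,b$ and on other parameters declared fixed.

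## III. Results

We begin with the clean chain. Define

$$
\Phi(n,\tau)=\frac1{2\pi^2}\int_1^n\ln_+^2\!\left(\tau r^{1-\alpha}\right)\frac{dr}{r},\qquad \mathcal E(\Lambda)=\Lambda^{5/2}\ln\Lambda, \tag{2}
$$

and $\Lambda_\epsilon=\ln[L(2+\tau)/\epsilon]$.

**Theorem 1.** *Let $D=1$, $W=0$, $\alpha>0$ and $\tau=Jt>0$.*

*(a) For $L=2n$, both $S_{\rm vN}$ and $S_2$ equal $\Phi(n,\tau)+O(\mathcal E(\Lambda))$. Here $\Lambda=\ln(3+\tau+\tau n^{1-\alpha})$ if $\alpha\ne1$, and $\Lambda=\ln(3+\tau+n)$ if $\alpha=1$.*

*(b) Up to errors $O(\mathcal E(\Lambda_\epsilon))$, every tree of intervals satisfies*

$$
\Phi(L,\tau)\le\ln m_{\mathcal T}\le2\Phi(L,\tau).
$$

*The comb attains the lower value, and symmetric trees attain the upper value.*

*(c) Fix $\kappa>0$. If $L\ge\tau^\kappa$ and $\tau$ is large enough, then every tree, whatever its nodes, has $\ln m_{\mathcal T}\ge c\ln^3\tau$.*

For $\alpha>1$ and $n\ge\tau^{1/(\alpha-1)}$, evaluating Eq. (2) gives

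$$
S_{\rm vN}=\frac{\ln^3\tau}{6\pi^2|\alpha-1|}+O\!\left(\ln^{5/2}\tau\,\ln\ln\tau\right)\qquad(\tau\to\infty), \tag{3}
$$

uniformly in $n$. For $0<\alpha<1$, Eq. (3) holds with $\tau$ replaced by the Kac-normalized time $\tau_K=\tau n^{1-\alpha}$, provided $n\ge\tau_K^{1/(1-\alpha)}$. If instead $\tau$ is fixed and $0<\alpha<1$, then $S_{\rm vN}\sim(1-\alpha)^2\ln^3L/(6\pi^2)$.

Each of the three logarithms has a simple origin. Of order $\ln\tau$ length scales couple strongly across the cut. Each scale carries of order $\ln\tau$ collective modes, and each mode is resolved to of order $\ln\tau$ bits. The main difficulty in the lower bound is that phases matter only modulo $\pi$, so revivals must be excluded at every time.

Part (b) also addresses the choice of the tree. Among trees of intervals the comb is optimal to leading order in the exponent, and a symmetric tree needs the square of its SPF number.

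Random couplings destroy the collective structure. Put $\tau=Wt\ge1$ and

$$
G=\begin{cases}\min\{L,\ \ell^{D-1}\xi\},\quad \xi=\tau^{2/(2\alpha-D)}, & \alpha>(D+1)/2,\\[2pt] \min\{L,\ \tau^2\ell^{2D-2\alpha}\}, & 0\le\alpha\le(D+1)/2.\end{cases} \tag{4}
$$

**Theorem 2.**

*(a) Let $J$ be arbitrary. If $D\ge2$ and $\alpha>(D+1)/2$, assume $\xi^D\ge\ln L$. With probability at least $1-e^{-cG}$, both $S_{\rm vN}$ and $\min_{\mathcal T}\ln m_{\mathcal T}$ are at least $cG-C$. The minimum runs over all trees, including those chosen after seeing the couplings.*

*(b) Let $J=0$. Then $S_{\rm vN}\le CG$ for every realization. Any fixed tree of boxes has $\ln m_{\mathcal T}\le C[G+\ln(L/\epsilon)]$ with probability at least $1-1/L$. For $D/2<\alpha\le(D+1)/2$, the constant $C$ in both bounds is replaced by $C\ln^2L$.*

For all-to-all disorder, $G=L$. No choice of tree can therefore avoid the exponential cost of the state that proved difficult in Ref. [1]. For long chains with the other two interaction ranges studied there, the entropy grows as follows.

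| Range | Clean | Disordered |
|---|---|---|
| $\alpha=3$ | $\ln^3\tau/(12\pi^2)$ | $\Theta(\tau^{2/5})$ |
| $\alpha=6$ | $\ln^3\tau/(30\pi^2)$ | $\Theta(\tau^{2/11})$ |

These asymptotic laws do not conflict with data from short time windows. They show that the observed linear, logarithmic and bounded behaviors are transient. In particular, no fixed basis size represents the $\alpha=6$ state for all times and lengths. Since part (a) allows any $J$, arbitrarily weak disorder eventually produces algebraic growth.

Our last result is constructive and holds in any dimension.

**Theorem 3.** *Let $W=0$, $\alpha\ge0$ and $\tau=|Jt|$. On any tree of boxes there is a unitary tree tensor operator $\tilde U$ with $\|\tilde U-e^{-iHt}\|\le\epsilon$ whose bond dimension is at most $m$, where*

$$
\ln m=\begin{cases}C\Lambda_\epsilon^2\,[1+\ln_+(L/\Lambda_\epsilon^2)], & D=1,\\[2pt] C\ell^{D-1}\Lambda_\epsilon^{1+1/D}, & D\ge2.\end{cases} \tag{5}
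$$

*It can be computed in time $m^{b+1}\,\mathrm{poly}(L,\Lambda_\epsilon)$.*

The error is in operator norm, so these approximations can be composed. Consider a chain in a product state, driven by $p$ Ising pulses along arbitrary axes with single-spin rotations in between. Let each pulse last at most $\tau/|J|$. Bond dimensions multiply and errors add. Standard tree contraction then samples the final state in any product basis, to total variation error $\epsilon$, in time

$$
\exp O\!\left(p\ln^3[pL(2+\tau)/\epsilon]\right).
$$

Equation (5) also shows that a clean lattice cannot require $e^{cL}$ SPFs at fixed $\epsilon$ before times exponential in $\ell^{D/(D+1)}$. By Theorem 2, a disordered lattice does so once $\tau\ge\max(1,\ell^{\alpha-D/2})$.

## IV. Conclusions and outlook

For power-law Ising dynamics, the smoothness of the couplings decides the cost of ML-MCTDH. Clean chains need a quasi-polynomial number of SPFs, with an explicit leading exponent. Disordered chains need a number that is stretched exponential in time for $\alpha>3/2$ and grows faster for longer ranges.

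Several questions remain open. We have not treated continuous XYZ evolution, and we have no matching lower bound for Eq. (5) when $D\ge2$. For trees whose nodes are not intervals, Theorem 1 gives the order of the exponent but not its constant. Our upper bounds concern best approximations and the construction of Theorem 3, and we do not prove that Dirac–Frenkel propagation attains them. Finally, our lower bounds concern the wavefunction, so individual observables may converge with fewer SPFs.

## Appendix A: General facts

Couplings within $A$ or within $B$ act as local unitaries. Without them the amplitudes are $2^{-L/2}\exp(is^TKs')$, where $s\in\{\pm1\}^A$, $s'\in\{\pm1\}^B$ and $K_{ij}=tJ_{ij}$.

Let $v$ be the difference of two independent uniform configurations of $A$, and let $|x|_\pi$ be the distance from $x$ to $\pi\mathbb Z$. Tracing out $B$ as in Ref. [3] gives the first of the relations

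$$
e^{-S_2}=\mathbb E_v\prod_{j\in B}\cos^2(K^Tv)_j,\qquad \mathbb E_ve^{iv\cdot h}=\prod_{i\in A}\cos^2h_i,\qquad \cos^2x\le e^{-|x|_\pi^2}. \tag{A1}
$$

We use five further facts.

**(i) Deleting spins** cannot increase $S_2$, by Eq. (A1) and the symmetry between $A$ and $B$. Nor can it increase the Schmidt rank needed for error $\epsilon$. Indeed, fixing the $z$ values of the deleted spins gives the smaller state up to local unitaries, and the squared error is an average over these values.

**(ii) Rank and purity.** The $m$ largest eigenvalues of $\rho_A$ sum to at most $(me^{-S_2})^{1/2}$. A vector of Schmidt rank $m$ with error $\epsilon<1$ therefore has $\ln m\ge S_2+2\ln(1-\epsilon^2)$.

**(iii) Tree truncation.** Project onto the $m$ leading Schmidt vectors of the exact state at every node, from the root downward. The result has $m$ SPFs per node. Its squared error is at most the sum of the discarded weights over the fewer than $2L$ nodes [16].

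**(iv) Balanced nodes.** For any set $U$ of at least two spins, every tree has a node containing a fraction of $U$ between $1/(2b)$ and $1/2$. To find it, descend to the child with the largest share until the share is at most $1/2$.

**(v) Singular values.** For a matrix $X$ with singular values $\lambda_k$, let $\nu_X(z)$ count those above $z$, and put

$$
\Sigma(X)=\sum_k\ln_+\lambda_k=\int_0^\infty\nu_X(e^x)\,dx.
$$

Weyl's inequalities give $\nu_{X+Y}(z+z')\le\nu_X(z)+\nu_Y(z')$. Suppose $X-Y$ is the sum of a matrix of rank $k$ and a matrix of norm at most 1. Then $\nu_X(2z)\le\nu_Y(z)+k$ for $z\ge1$, so

$$
\Sigma(X)\le\Sigma(Y)+k\ln_+\|X\|+\nu_X(1)\ln2. \tag{A2}
$$

## Appendix B: Singular values of the clean coupling matrix

Label the spins by their distances $p,q\in\{\frac12,\dots,n-\frac12\}$ from the cut, so that $K_{pq}=\tau(p+q)^{-\alpha}$. Call $\Lambda$ *admissible* if it exceeds a large constant and $\tau r^{1-\alpha}\le e^\Lambda$ for $1\le r\le n$. For $\alpha=1$ we also require $\Lambda\ge\ln n$. The parameters $\Lambda$ and $\Lambda_\epsilon$ of Theorem 1 become admissible after adding a constant.

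Eigenvalue asymptotics for infinite Hankel matrices of this kind go back to Widom [14]. We need an estimate that is uniform in $n$ and $\tau$.

**Lemma 1.** *For admissible $\Lambda$, we have $\|K\|_F\le e^{2\Lambda}$, and $K$ lies within Frobenius distance $e^{-\Lambda}$ of a matrix of rank $O(\Lambda^2)$. Moreover,*

$$
\Sigma(K)=\Phi(n,\tau)+O(\mathcal E(\Lambda)).
$$

*This remains true after deleting the first $e^{O(\sqrt\Lambda)}$ rows and columns.*

*Proof. Step 1: reduction to blocks.* Put $w=\sqrt\Lambda$, $r_a=e^{aw}/2$ and $u_a=\ln(\tau r_a^{1-\alpha})$. Block $a\ge0$ consists of the indices in $[r_a,r_{a+1})$.

The entries with $\max(p,q)$ in block $a$ have Frobenius norm at most $e^{u_a+O(w)}$. Summing over blocks gives the bound on $\|K\|_F$. The sum is geometric if $\alpha\ne1$ and has $O(w)$ terms if $\alpha=1$. In the same way, the blocks with $u_a<-2\Lambda$ contribute a total norm of at most $e^{-2\Lambda+O(w)}$. We drop them, leaving $O(w)$ blocks.

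On a rectangle $p<r_a\le q<r_{a+1}$, expand $(p+q)^{-\alpha}$ in $p$ about $r_a/2$. The expansion parameter is at most $1/3$, so $O(\Lambda)$ terms of rank one give relative error $e^{-4\Lambda}$ in each entry. Writing $K_a$ for the remaining diagonal blocks, we obtain

$$
K=\bigoplus_aK_a+R+E,\qquad \operatorname{rank}R=O(\Lambda^{3/2}),\qquad \|E\|_F\le e^{-\Lambda}/2. \tag{B1}
$$

*Step 2: upper bound for a block.* Let $\pi^2\le y\le5\Lambda$, $\delta=\pi^2/y$, $z_k=e^{k\delta}$ and $\rho=p+q\in[2r_a,2r_{a+1}]$. As in Ref. [17], Poisson summation and Stirling's formula give

$$
\delta\sum_{k\in\mathbb Z}z_k^\alpha e^{-\rho z_k}=\sum_{j\in\mathbb Z}\frac{\Gamma(\alpha+2\pi ij/\delta)}{\rho^{\alpha+2\pi ij/\delta}}=\frac{\Gamma(\alpha)}{\rho^{\alpha}}\left[1+O(y^\alpha e^{-y})\right].
$$

Each term on the left has rank one. Drop the terms with $z_k>C\Lambda/r_a$. In those with $z_k<1/(2r_{a+1})$, replace the exponential by its Taylor polynomial of degree $O(\Lambda)$. Their sum is then a polynomial in $p+q$, of rank $O(\Lambda)$. Both changes cost relative error $O(e^{-5\Lambda})$.

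At most $[w+O(\ln\Lambda)]/\delta$ other terms remain. Thus $K_a$ is within Frobenius distance $e^{u_a-y+O(w)}$ of a matrix of rank $wy/\pi^2+O(\Lambda\ln\Lambda)$. Taking $y=5\Lambda$ proves the rank statement. Taking $y=(u_a-x)_++Cw$ gives, for $x\ge0$,

$$
\nu_{K_a}(e^x)\le w(u_a-x)_+/\pi^2+O(\Lambda\ln\Lambda). \tag{B2}
$$

*Step 3: lower bound for a block.* Suppose $r_a\ge e^w$ and $r_{a+1}\le n$. We use the Mellin–Barnes formula

$$
(p+q)^{-\alpha}=\frac{(pq)^{-\alpha/2}}{2\pi\Gamma(\alpha)}\int_{\mathbb R}|\Gamma(\tfrac\alpha2+i\omega)|^2(p/q)^{i\omega}\,d\omega. \tag{B3}
$$

For $0\le k<\lfloor w/\delta\rfloor$, let $I_k$ contain the indices with $0\le\ln(p/r_a)-k\delta\le\Lambda^{-3}$. These sets are disjoint, and $|I_k|\ge r_a\Lambda^{-3}/2$. Given a unit vector $(c_k)$, set $f_p=c_kp^{\alpha/2}/|I_k|$ on $I_k$ and $f_p=0$ elsewhere. Then $\|f\|^2\le r_a^{\alpha-1}e^{O(w)}$.

For $|\omega|\le\pi/\delta$, the Cauchy–Schwarz inequality gives

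$$
\sum_pf_p\,p^{-\alpha/2}(p/r_a)^{i\omega}=\sum_kc_ke^{i\omega k\delta}+O(\Lambda^{-5/4}).
$$

The exponentials are orthogonal on this interval, so the left side has mean square at least $1/4$. On the same interval, $|\Gamma(\alpha/2+i\omega)|^2\ge ce^{-y}/y$. Equation (B3) now yields

$$
f^TK_af\ge e^{u_a-y-O(w)}\|f\|^2
$$

on a space of dimension $\lfloor wy/\pi^2\rfloor$. Choosing $y=u_a-x-Cw$ gives

$$
\nu_{K_a}(e^x)\ge w(u_a-x)_+/\pi^2-O(\Lambda). \tag{B4}
$$

If this choice has $y<\pi^2$, Eq. (B4) is trivial.

*Step 4: summation.* Integrate Eqs. (B2) and (B4) over $0\le x\le2\Lambda$, and apply Eq. (A2) to Eq. (B1) in both directions. Only $O(1)$ blocks are excluded from Step 3 or affected by the deletion, and each contributes $O(\Lambda^{5/2})$. Hence

$$
\Sigma(K)=\sum_a\frac{w(u_a)_+^2}{2\pi^2}+O(\mathcal E(\Lambda)).
$$

This is a Riemann sum for $\Phi$ in the variable $\ln r$. The integrand is monotone, so the sum differs from $\Phi$ by $O(w\Lambda^2)$. ∎

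## Appendix C: Proof of Theorem 1(a,b)

### 1. Upper bounds

**Lemma 2.** *Let a real matrix $K$ lie within Frobenius distance $2e^{-\Lambda}$ of a matrix of rank $d=O(\Lambda^2)$, with $\Lambda$ large. Then the Schmidt weight discarded beyond some rank $m$ is at most $e^{-\Lambda}$, where $\ln m\le\Sigma(K)+O(\Lambda^2\ln\Lambda)$.*

*Proof.* The distance between two states is the root mean square, over $s,s'$, of the difference of their amplitudes multiplied by $2^{L/2}$. Truncating the singular value decomposition of $K$ therefore costs at most $2e^{-\Lambda}$. The phase becomes $\sum_{k\le d}\lambda_kx_ky_k$, where $x_k$ and $y_k$ are the components of $s$ and $s'$ along the singular vectors.

Set the amplitude to zero if some $|x_k|$ or $|y_k|$ exceeds $\Lambda$. By Hoeffding's inequality, this event has probability at most $4de^{-\Lambda^2/2}$. Otherwise round $x_k$ toward zero to a multiple $\bar x_k$ of $1/(d\Lambda\lambda_k)$. The remainder $\zeta=\sum_k\lambda_k(x_k-\bar x_k)y_k$ satisfies $|\zeta|\le1$. Replace $e^{i\zeta}$ by its Taylor polynomial of degree $\lceil\Lambda\rceil$. The total error is at most $4e^{-\Lambda}$, whose square is below $e^{-\Lambda}$.

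As a function of $s$, the new amplitude is a combination of products of two factors. One is the indicator of a value of $\bar x$ within the retained region, and the other is a monomial in $x$ of degree at most $\lceil\Lambda\rceil$. Hence

$$
m\le(d+1)^{\lceil\Lambda\rceil}\prod_{k\le d}(1+2d\Lambda^2\lambda_k).\qquad∎
$$

Apply Lemmas 1 and 2 with parameter $j\Lambda$ for $j=1,2,\dots$. This divides the spectrum of $\rho_A$ into groups of size $m_j\le e^{\Phi+C\mathcal E(j\Lambda)}$ and weight $P_j\le e^{-(j-1)\Lambda}$. Therefore

$$
S_{\rm vN}\le\sum_jP_j\ln(m_j/P_j)\le\Phi+O(\mathcal E(\Lambda)).
$$

For the trees, take $\Lambda=3\Lambda_\epsilon+C$. The matrix of a cut with one boundary is a submatrix of the matrix in Lemma 1 with $n=L$, so its singular values are no larger. An interior interval has two such matrices side by side. By (v), it has $\Sigma\le2\Phi(L,\tau)+O(\mathcal E(\Lambda))$. Lemma 2 and (iii) give the upper bounds in part (b), both for the comb and for all trees of intervals.

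### 2. Lower bounds

The next lemma limits revivals. It says that a smooth field close to $\pi\mathbb Z$ must be close to a single polynomial. We write $\Delta$ for the forward difference.

**Lemma 3.** *Let $k\ge1$ and $M\ge4^{k+2}Q$ be integers, with $Q\ge1$. On an interval of at least $4kM^2$ sites, let $h_j=\pi z_j+e_j$ with $z_j\in\mathbb Z$ and $|e_j|=|h_j|_\pi$. If $|\Delta^kh|\le M^{-k}/4$ and $\sum_je_j^2\le Q$, then $z$ is a polynomial of degree less than $k$.*

*Proof.* Wherever $\Delta^kz\ne0$, we have $|\Delta^ke|\ge1$. Since $\|\Delta^ke\|^2\le4^kQ$, there are at most $M$ such positions. Thus $\Delta^kz$ vanishes on a run of $kM$ positions. On this run $z$ equals a polynomial $P$ of degree less than $k$, which is then integer-valued at all sites.

Let $f=h-\pi P$, and suppose that $z=P$ on the $kM$ sites preceding $j$. For $1\le q\le M$, the $k$th difference of $f$ with step $q$ is a sum of $q^k$ values of $\Delta^kh$. Hence

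$$
|f_j|\le\frac14+\sum_{l=1}^k\binom kl|e_{j-lq}|.
$$

Averaging over $q$ gives $|f_j|\le1/4+2^k\sqrt{Q/M}\le1/2$, so $z_j=P(j)$. Induction in both directions finishes the proof. ∎

Choose

$$
Q=\Lambda^4,\qquad k=\lceil\sqrt\Lambda\rceil,\qquad M=\lceil4^{k+2}Q\rceil,\qquad r_0=4(\alpha+k)Me^k.
$$

Delete the spins within distance $r_0=e^{O(\sqrt\Lambda)}$ of the cut, and let $K$ denote the remaining matrix. If fewer than $4kM^2$ spins remain on each side, then $\Phi=O(\Lambda^{5/2})$ and there is nothing to prove.

If $|v_p|\le2$ for all $p$, differentiating $(p+q)^{-\alpha}$ shows that $h=Kv$ satisfies

$$
|\Delta^kh|\le\max_{r_0\le q\le n}2\tau(\alpha+k)^kq^{1-\alpha-k}\le M^{-k}/4.
$$

Let $\Pi$ project onto the orthogonal complement of the polynomials of degree less than $k$. By Lemma 3, either $\sum_q|h_q|_\pi^2>Q$ or $\|\Pi h\|^2\le Q$. In both cases,

$$
\prod_q\cos^2h_q\le e^{-Q}+2e^{-\|\Pi h\|^2/(2Q)}. \tag{C1}
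$$

We apply this once on each side of the cut. The Fourier step in between is borrowed from small-ball estimates [18].

Let $\tilde K=\Pi K\Pi$. Let $g$ be a standard Gaussian vector in the span of its singular vectors with singular value above 1. This space has dimension $d=O(\Lambda^2)$ and lies in the range of $\Pi$, so

$$
e^{-\|\Pi h\|^2/(2Q)}\le\mathbb E_g\,e^{ig\cdot h/\sqrt Q}.
$$

Equations (A1) and (C1) then give

$$
e^{-S_2}\le e^{-Q}+2\,\mathbb E_g\prod_p\cos^2\!\left[(Kg)_p/\sqrt Q\right].
$$

We have $\|g\|^2\le Q$ except with probability $2^{d/2}e^{-Q/4}$. In that case the entries of $g/\sqrt Q$ are bounded by 1, and Eq. (C1) applies again. Also,

$$
\mathbb E_g\,e^{-\|\tilde Kg\|^2/(2Q^2)}=\prod_{j\le d}\left(1+\tilde\lambda_j^2/Q^2\right)^{-1/2}\le Q^de^{-\Sigma(\tilde K)}.
$$

Since $\Sigma(\tilde K)=O(\Lambda^3)$, the terms exponentially small in $Q$ are negligible. Thus

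$$
S_2\ge\Sigma(\tilde K)-O(\Lambda^2\ln\Lambda). \tag{C2}
$$

The matrix $K-\tilde K$ has rank at most $2k$. Equation (A2) and Lemma 1 give $S_2\ge\Phi-O(\mathcal E(\Lambda))$, which completes part (a).

By (iv), a tree of intervals has a node boundary with at least $n=\lfloor L/(2b)\rfloor$ consecutive spins of $A$ on one side and of $B$ on the other. Changing $n$ by a constant factor changes $\Phi$ by $O(\Lambda_\epsilon^2)$. The general lower bound in part (b) now follows from (i) and (ii).

A symmetric tree has a node whose two ends are at distance at least $cL$ from each other and from the ends of the chain. Keep only $n$ spins on either side of each end, with $n$ proportional to $L$ and the two groups at least $n$ apart.

By the moment construction in Appendix F, $O(\Lambda_\epsilon^2)$ bits determine the field of one such segment on the other group to accuracy $e^{-C\Lambda_\epsilon}$. The couplings between the groups can therefore be undone, up to error $1/4$, by a unitary of operator Schmidt rank $e^{O(\Lambda_\epsilon^2)}$. What remains is a product of two copies of the state in part (a), and $S_2$ is additive. Fact (ii) with error $3/4$ gives $\ln m_{\mathcal T}\ge2\Phi-O(\mathcal E(\Lambda_\epsilon))$. ∎

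## Appendix D: Proof of Theorem 1(c)

Put $\Lambda=\ln\tau$ and $Q=\Lambda^4$. We may assume $\kappa\le\min\{1,1/(4\alpha)\}$.

Lemma 3 is replaced by Weyl's equidistribution estimate [19, Prop. 4.3] in the following form. Suppose the values of $\sum_la_lj^l$ modulo 1, for $0\le j<\rho$, have discrepancy at least $\delta$. Then there is an integer $1\le q\le C$ such that $qa_l$ is within $C\rho^{-l}$ of an integer for every $l\ge1$. Here $C$ depends only on $\delta$ and the degree.

*Geometry.* Let $\gamma=1/(4b)$ and $n_0=64b$, and let $R$ be a large fixed multiple of $n_0$. We construct nested intervals $U_a$ with lengths $r_a=R^a\in[\tau^{\kappa/2},\tau^\kappa]$.

Place the largest one anywhere, and use (iv) to choose a node $A$ for it. By sliding a window inside $U_a$, choose $U_{a-1}$ so that the density of $A$ changes by at most $1/r_{a-1}$. Both $A$ and $B$ then have density at least $\gamma$ in every $U_a$.

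Cut $U_a$ into $n_0$ equal pieces. At least eight pieces have $A$-density at least $\gamma/2$, and the same holds for $B$. We can thus choose such an $A$-piece $X_a$ and $B$-piece $Y_a$ at distance at least $r_a/n_0$ from each other and from $U_{a-1}$. Keep only the spins in the sets $A\cap X_a$ and $B\cap Y_a$.

Fix an integer $k\ge6/\kappa$, and tile these pieces with intervals of length $\rho_a=\lfloor r_a^{1-1/(8k)}\rfloor$. In a constant fraction of the tiles, the retained spins have density at least $\gamma/4$. Select $d=O(\Lambda)$ such tiles in each piece, with mutual spacing at least $cr_a/d$. Denote their left endpoints by $x_\nu$ on the $A$ side and $y_\mu$ on the $B$ side, and their lengths by $\rho_\nu$ and $\rho_\mu$.

*Revivals.* The field $h(y)=\tau\sum_iv_i|y-i|^{-\alpha}$ obeys $|h^{(l)}|\le C_l\tau^2r_a^{-l}$ on $Y_a$. On each tile it is therefore within $o(1)$ of its Taylor polynomial of a large fixed degree. Moreover, $h^{(k)}=O(1/\tau)$.

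Suppose $\prod_j\cos^2h(j)>e^{-Q}$. Then all but $O(Q)$ retained sites have $|h(j)|_\pi\le\gamma/32$. On every selected tile, the Taylor polynomial of $h/\pi$ thus has discrepancy bounded below. Apply Weyl's estimate with $l=k$. The nearby integer must be zero because $h^{(k)}$ is small, so $|\rho_\mu^kh^{(k)}(y_\mu)|\le C$.

This proves Eq. (C1) with $\Pi h$ replaced by the vector $(\rho_\mu^kh^{(k)}(y_\mu))_\mu$, which has $O(\Lambda^2)$ components. Take $g$ to be a standard Gaussian vector in these components. The Fourier step produces the field

$$
\frac{\tau}{\sqrt Q}\sum_\mu g_\mu\rho_\mu^k\,\partial_{y_\mu}^k|x-y_\mu|^{-\alpha}
$$

on $A$. For $\|g\|^2\le Q$, it obeys the same derivative bounds on $X_a$. The argument of Appendix C therefore gives Eq. (C2) with

$$
\tilde K_{\nu\mu}=\frac{\Gamma(\beta)}{\Gamma(\alpha)}\,\tau\rho_\nu^k\rho_\mu^k|x_\nu-y_\mu|^{-\beta}=O(\tau),\qquad \beta=\alpha+2k.
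$$

*Diagonal blocks.* At scale $a$, place the origin between $X_a$ and $Y_a$ and measure distances in units of $r_a$. The kernel becomes $(x_\nu+y_\mu)^{-\beta}$, with increasing points in $(0,1]$ spaced by at least $c/d$. The Laplace representation and Andréief's identity give

$$
\det(x_\nu+y_\mu)^{-\beta}=\int_{0<z_1<\dots<z_d}\det(e^{-x_\nu z_l})\det(e^{-y_\mu z_l})\prod_l\frac{z_l^{\beta-1}dz_l}{\Gamma(\beta)}.
$$

Let $V$ denote the Vandermonde product, and let $\hat x,\hat z$ be the diagonal matrices with entries $x_\nu,z_l$. The Harish-Chandra–Itzykson–Zuber formula [20] reads

$$
\det(e^{-x_\nu z_l})=(-1)^{d(d-1)/2}\frac{V(x)V(z)}{\prod_{j<d}j!}\int_{U(d)}e^{-\mathrm{Tr}\,\hat xU\hat zU^\dagger}dU.
$$

The integrand in Andréief's identity is thus positive, and we may restrict to $z_l\in[2l,2l+1]$. There $V(z)\ge\prod_{j<d}j!$, and the unitary integral is at least $e^{-\sum_lz_l}$. Also,

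$$
V(x),V(y)\ge(c/d)^{d(d-1)/2}\prod_{j<d}j!\ge e^{-Cd^2}.
$$

The determinant is therefore at least $e^{-Cd^2}$. Since $\tau r_a^{-\alpha-1/4}\ge\tau^{1/2}$, the diagonal block satisfies

$$
\Sigma(\tilde K_a)\ge\ln|\det\tilde K_a|\ge d\Lambda/2-Cd^2.
$$

With $d=\lfloor\Lambda/(4C)\rfloor$, this is at least $c_1\Lambda^2$, where $c_1$ does not depend on $R$.

*Coupling between scales.* Expand the entries that couple scale $a$ to smaller scales about the center of $U_{a-1}$. The expansion parameter is at most $n_0/(2R)$. Up to a total norm error of 1, these entries form a matrix of rank $O(\Lambda/\ln(R/n_0))$ per scale. For large $R$, Eq. (A2) then loses at most $c_1\Lambda^2/2$ per scale. There are $\Theta(\Lambda)$ scales, so $S_2\ge c\Lambda^3$. Facts (i) and (ii) finish the proof. ∎

## Appendix E: Proof of Theorem 2

### 1. Lower bound

**Lemma 4.** *Fix $\gamma,C_0>0$. Take $M$ disjoint cells of at most $n$ sites each. Suppose $\tau^2r_{ij}^{-2\alpha}\ge\theta^2/n$ within each cell, where $0<\theta\le1$. With probability at least $1-e^{-C_0Mn}$, every bipartition that has at least $\gamma n$ sites of each cell on each side satisfies $S_2\ge c\theta^2Mn-\ln2$.*

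*Proof.* Delete the spins outside the cells. By Hoeffding's inequality, the vector $v$ in Eq. (A1) has at least $\gamma Mn/4$ nonzero entries, except with probability $e^{-\gamma Mn/8}$.

Fix a bipartition and such a $v$. At least $\gamma M/8$ cells contain at least $\gamma n/8$ nonzero entries. These cells contain at least $n_1=\gamma^2Mn/8$ sites of $B$.

On those sites the fields $h_j=(K^Tv)_j$ depend on disjoint sets of couplings, so they are independent. Each is a constant plus a sum of uniform variables, with variance $\sigma^2\ge\gamma\theta^2/6$. Its density is log-concave, hence unimodal and bounded by $1/\sigma$. Its density modulo $\pi$ is then at most $1/\pi+1/\sigma\le C/\theta$.

It follows that $\mathbb E\exp[-|h_j|_\pi^2/(\delta\theta)^2]\le C\delta$. For small $\delta$, Markov's inequality gives

$$
\Pr\Big[\sum_{j\in B}|h_j|_\pi^2\le\delta^2\theta^2n_1\Big]\le(eC\delta)^{n_1}.
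$$

There are at most $4^{Mn}$ choices of the bipartition and $v$. A small enough constant $\delta$ makes the union bound at most $e^{-C_0Mn}$. Outside that event, Eq. (A1) gives $e^{-S_2}\le e^{-\gamma Mn/8}+e^{-\delta^2\theta^2n_1}$. ∎

If $\alpha\le(D+1)/2$, use the whole lattice as one cell, with $\theta^2=c\min(1,\tau^2\ell^{D-2\alpha})$. If $D=1$ and $\alpha>1$, use one central interval of length $r=\min(\ell,\lceil\xi\rceil)$ and a constant $\theta$. The case $r=1$ is trivial. In both settings, (iv) supplies a suitable node in every tree, and the middle cut is suitable too.

If $D\ge2$ and $\alpha>(D+1)/2$, take the same $r$. Tile a central cube by $k^D$ cubes of side $r$, where $k=\lfloor\ell/r\rfloor$. Consider a bipartition in which each side occupies at least a fraction $\gamma_0=1/(2b)$ of the central cube.

Color a small cube red if $A$ occupies at least a fraction $\gamma_0/2$ of it, and blue if $B$ does. Every cube gets a color, and each color appears on at least a fraction $\gamma_0/2$ of the cubes. There are two cases.

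- If a fraction $\gamma_0/4$ of the cubes have both colors, use these as cells.
- Otherwise the fraction of cubes that are not blue lies in $[\gamma_0/4,1-\gamma_0/2]$. The edge-isoperimetric inequality in the grid [21] gives at least $ck^{D-1}$ adjacent red–blue pairs. A constant fraction of them are disjoint, and we use those as cells.

Either way we obtain $M=\lceil ck^{D-1}\rceil$ cells with $n=2r^D$, $\gamma=\gamma_0/4$ and constant $\theta$. There are at most $[(D+1)L]^M\le e^{CMn}$ possible families of cells, because $r^D\ge\ln L$. Lemma 4 with large $C_0$ covers all of them at once.

In every case $\theta^2Mn\ge cG$, and (ii) proves part (a).

### 2. Upper bound

For $\alpha\le D/2$ we have $G=L$, and the claim is trivial. Otherwise let $A$ be a box, and define

$$
p_i=\min\Big\{1,\ \tau^2\sum_{j\in B}r_{ij}^{-2\alpha}\Big\},\qquad Z=\sum_{i\in A}p_i^\beta,\qquad 0<\beta<1.
$$

Remove the couplings within each side and measure $A$ in the $x$ basis. Given $s'$, the spins flip independently with probabilities $\sin^2(Ks')_i$. Their averages over $s'$ are at most $p_i$. The binary entropy of a probability $p$ is at most $p^\beta/(1-\beta)$. Subadditivity, used in the same way in Ref. [3], gives $S_{\rm vN}\le Z/(1-\beta)$.

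Now average over the disorder as well. The fields $(Ks')_i$ are independent, and their laws do not depend on $s'$. The averaged outcome distribution $\bar P$ is therefore a product, with $\sum\bar P^\beta\le e^Z$.

Outcomes outside the $m$ most likely ones have $\bar P\le1/m$, so their total weight is at most $e^Zm^{\beta-1}$. This bounds the expected discarded Schmidt weight. By (iii) and Markov's inequality, with probability at least $1-1/L$,

$$
\ln m_{\mathcal T}\le1+\frac{\max_AZ+\ln(2L^2/\epsilon^2)}{1-\beta}.
$$

It remains to bound $Z$. At distance $x$ from $B$, the box has $O(\ell^{D-1})$ sites, each with $p_i\le C\min(1,\tau^2x^{D-2\alpha})$. For $\alpha>(D+1)/2$, fix $\beta$ with $\beta(2\alpha-D)>1$. Summing over $x$ gives $Z\le CG$. In the remaining range take $\beta=1-1/\ln L$. Since $p_i\ge L^{-C}$, we have $p_i^\beta\le Cp_i$, and hence $Z\le CG\ln L$. ∎

## Appendix F: Proof of Theorem 3

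We adapt the fast multipole method [15]. Write $\Lambda=\Lambda_\epsilon$ and $\delta=\epsilon/[L^2(2+\tau)]$. The *field* of a configuration $s$ on a box $A$ is the vector $\big(\sum_{i\in A}s_ir_{ij}^{-\alpha}\big)_{j\in B}$.

*A short record determines the field.* Let $r_*$ be a power of two within a factor of two of $\Lambda^{1+1/D}$. Consider the dyadic cubes of side $r\ge r_*$ that meet $A$ and whose centers are at distance at least $4\sqrt D\,r$ from $B$. Select the maximal ones. They are disjoint and have $r\le\ell$.

By maximality, a selected cube lies within distance $O(r)$ of $B$. There are therefore $O((\ell/r)^{D-1})$ selected cubes of side $r$. The uncovered sites of $A$ lie within distance $O(r_*)$ of $B$, so they number $O(\ell^{D-1}r_*)$.

For a selected cube with center $x_0$ and a site $y\in B$, consider the function

$$
z\mapsto\Big[\sum_{a=1}^D(y_a-x_{0,a}-rz_a)^2\Big]^{-\alpha/2}.
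$$

On the complex polydisc $|z_a|\le1$, the bracket has real part at least $\frac7{16}|y-x_0|^2\ge1$. By Cauchy's estimate, all Taylor coefficients of the function have modulus at most 1.

A site $i$ of the cube has scaled position $z(i)=(i-x_0)/r$, with components of modulus at most $1/2$. Store the moments $\sum_is_iz(i)^\mu$ for the multi-indices with $|\mu|\le C\Lambda$, each to $O(\Lambda)$ bits. These $O(\Lambda^{D+1})$ bits determine the field of the cube to within $\delta/L$. Store the uncovered spins exactly.

Two configurations with the same record then have fields within $\delta$ of each other at every site of $B$. The number of bits in a record is

$$
O\Big(\ell^{D-1}r_*+\Lambda^{D+1}\sum_{\substack{r_*\le r\le\ell\\ r\ \text{dyadic}}}(\ell/r)^{D-1}\Big),
$$

which is bounded by Eq. (5).

*Construction of the operator.* Working upward from the leaves, assign to each non-root node a list of representative configurations. A leaf has two. At an internal node, run through all concatenations of the children's representatives. If the field of a concatenation is within $\delta$ of that of a listed representative at every site, map it to that representative. Otherwise add it to the list. Distinct representatives have distinct records, so no list exceeds $m$ entries.

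This defines a representative $\hat s_A$ for every configuration $s_A$. By induction, their fields differ by at most $(|A|-1)\delta$ at each site of $B$. Let $\tilde U$ be the diagonal unitary with phase

$$
Jt\sum_{\{A,A'\}\ \text{siblings}}\ \sum_{i\in A,\,j\in A'}\frac{(\hat s_A)_i(\hat s_{A'})_j}{r_{ij}^\alpha}.
$$

This is a tree tensor operator whose bond indices are the representatives. Each node tensor enforces the map above and supplies the phase between its children.

Every pair of spins belongs to exactly one pair of siblings. Replacing first $s_A$ and then $s_{A'}$ by their representatives changes that term of the phase by at most $2\tau\delta|A||A'|$. The total phase error is thus at most $\tau\delta L^2\le\epsilon$.

Each node requires at most $m^{b+1}$ comparisons of fields. After halving $\delta$, it suffices to carry these out at $O(\Lambda)$-bit precision. ∎

## References

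[1] A. Dubey, Z. Zeybek, F. Köhler, R. Mukherjee, and P. Schmelcher, *Ab-initio approach to many-body quantum spin dynamics*, arXiv:2411.13190.

[2] H. Wang and M. Thoss, J. Chem. Phys. **119**, 1289 (2003).

[3] W. Dür, L. Hartmann, M. Hein, M. Lewenstein, and H.-J. Briegel, Phys. Rev. Lett. **94**, 097203 (2005).

[4] M. Pino, Phys. Rev. B **90**, 174204 (2014).

[5] A. Safavi-Naini, M. L. Wall, O. L. Acevedo, A. M. Rey, and R. M. Nandkishore, Phys. Rev. A **99**, 033610 (2019).

[6] M. Žnidarič, Phys. Rev. B **97**, 214202 (2018).

[7] J. Schachenmayer, B. P. Lanyon, C. F. Roos, and A. J. Daley, Phys. Rev. X **3**, 031015 (2013).

[8] A. Lerose and S. Pappalardi, Phys. Rev. Research **2**, 012041 (2020).

[9] R. Achutha, D. Kim, Y. Kimura, and T. Kuwahara, Phys. Rev. Lett. **134**, 190404 (2025).

[10] D. Kim et al., *Spectral small-incremental-entangling: breaking quasi-polynomial complexity barriers in long-range interacting systems*, arXiv:2509.12014.

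[11] H. Mackay, D. Kim, T. V. Vu, and T. Kuwahara, *Optimal low-rank compression of quantum dynamics*, arXiv:2609.27497.

[12] M. Lutz, R. Trivedi, and J. I. Cirac, *Classical and quantum simulation of all-to-all quantum dynamics in logarithmic space*, arXiv:2609.40162.

[13] G. Ceruti, D. Kressner, and D. Sulz, *Low-rank tree tensor network operators for long-range pairwise interactions*, arXiv:2405.09952.

[14] H. Widom, Trans. Amer. Math. Soc. **121**, 1 (1966).

[15] L. Greengard and V. Rokhlin, J. Comput. Phys. **73**, 325 (1987).

[16] L. Grasedyck, SIAM J. Matrix Anal. Appl. **31**, 2029 (2010).

[17] G. Beylkin and L. Monzón, Appl. Comput. Harmon. Anal. **28**, 131 (2010).

[18] G. Halász, Period. Math. Hungar. **8**, 197 (1977).

[19] B. Green and T. Tao, Ann. of Math. **175**, 465 (2012).

[20] C. Itzykson and J.-B. Zuber, J. Math. Phys. **21**, 411 (1980).

[21] B. Bollobás and I. Leader, Combinatorica **11**, 299 (1991).
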